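\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{ulemma}{Lemma}
\newtheorem*{captheorem}{Captures Theorem}
\newtheorem*{dentheorem}{Density Theorem}
\newtheorem*{meatheorem}{Measure Theorem}
\newtheorem*{contheorem}{Continuity Theorem}
\numberwithin{equation}{subsection}
\newcommand{\Cbar}{\overline{\mathbb C}}
\newcommand{\T}{\mathbb T}
\newcommand{\bif}{\mu_{\rm bif}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Matings, and multiple matings, have positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $k$, a positive proportion of all the quadratic rational maps with two superattractive cycles of given large periods are matings in at least $k$ ways. In suitable regions of parameter space the proportion is arbitrarily near one. We also show that the conformally mateable pairs of quadratic polynomials have positive harmonic measure, and that their matings have positive bifurcation measure.
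\end{abstract}

\maketitle

\section{Introduction}\label{1}
\subsection{}\label{1.1}
Douady and Hubbard introduced mating as a way of describing rational maps by pairs of polynomials. There are two difficulties with this description, even for maps with periodic critical points. Not every such map is a mating, and a map can be a mating in more than one way \cite{W}. Rees \cite{R2} showed that the number of ways is unbounded. Her examples form a set of density zero, and she ended by asking for positive density.

So how much of parameter space does mating describe, and how many times over? A {\em type IV centre} of periods $m$ and $n$ is a quadratic rational map, up to conjugacy, whose critical points lie in distinct cycles of these periods. For large $m$ and $n$ there are about $0.188\cdot 2^{m+n}$ of them \cite{KR,GOV}, against about $0.209\cdot 2^{m+n}$ mateable pairs of polynomials. Rees has drawn attention to this over-count \cite{R3}. But without a bound on multiplicity, the count does not even show that a positive proportion of the centres are matings. We prove that they are, and that the same is true of $k$-fold matings, for every $k$.

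The closest earlier results are in the one-dimensional slices $V_m$ in which one critical point has a fixed period $m$. Rees \cite{R4} proved that, for each $r$, the maps in $V_3$ with $2^r$ representations as a capture have positive density among the maps of type III. In \cite{R5} she found regions of the slices $V_m$ in which all type IV centres are matings. For $V_2$, see \cite{AY,Du}. In the full parameter space the situation is different, because mating is discontinuous there, by work of Epstein (see \cite{BEK,J1}).

Our starting point is that mating is nevertheless continuous at many critically finite pairs. This also gives new conformal matings. Beyond the geometrically finite case \cite{HT}, the published examples that I know have a factor which is hyperbolic or has a Siegel disc, as in \cite{AY,Du,YZ,FY,FZ}. Such pairs have harmonic measure zero. We obtain a set of positive measure.

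\subsection{Matings}\label{1.2}
We write $\T=\mathbb R/\mathbb Z$ and $D(t)=2t$. The {\em level} of a dyadic angle $t$ is the least $l$ with $D^lt=0$. Distances in $\Cbar$ are spherical, and distances between maps are uniform.

Take two copies of $\mathbb C$, each with a circle at infinity, and glue angle $t$ on the first to angle $-t$ on the second. The result is a sphere $S$ with equator $\T$. For $c=(c_1,c_2)\in\mathbb C^2$, the {\em formal mating} $F_c:S\to S$ is $z^2+c_i$ on the $i$'th plane, and $D$ on $\T$. It depends continuously on $c$. We also write $c_i$ for the critical value in the $i$'th plane. If both Julia sets are connected and locally connected, the {\em closed ray} of angle $t$ is the closure of the union of the external rays of angle $t$ in the first plane and $-t$ in the second. {\em Ray classes} are the classes of the smallest equivalence relation which collapses each closed ray.

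A homeomorphism $S\to\Cbar$ is {\em normalised} if it preserves orientation and sends the two origins and $0\in\T$ to $0$, $\infty$ and $1$. Let $\mathcal H$ be the set of uniform limits of normalised homeomorphisms. Under a map in $\mathcal H$, the preimage of a connected set is connected. For $v=(v_1,v_2)$, let $f_v$ be the even quadratic rational map which sends $0$, $\infty$, $1$ to $v_1$, $v_2$, $1$.

We say that $f=f_v$ is a {\em conformal mating} of $c$ if there is $\Pi\in\mathcal H$ with $\Pi\circ F_c=f\circ\Pi$, such that the fibres of $\Pi$ are the ray classes and $\Pi$ is conformal on the interiors of the filled Julia sets. By the theorem of Rees, Shishikura and Tan Lei \cite{R1,Sh,TL}, any two critically finite polynomials which are not in conjugate limbs of the Mandelbrot set have a conformal mating. It is Thurston equivalent to $F_c$ if $\Pi$ is injective on the postcritical set.

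We write $\gamma=\Pi|\T$. If $y\neq0,\infty$, the fibres of $\Pi$ over $y$ and $-y$ are the two components of the preimage under $F_c$ of the fibre over $f(y)$. So $\gamma(t+\frac12)=-\gamma(t)$ for all $t$. By induction,
\begin{equation}\label{1.2.1}
\gamma\text{ maps }D^{-m}(t)\text{ bijectively to }f^{-m}(\gamma(t)),\text{ counted with multiplicity.}
\end{equation}
In particular, $\gamma$ sends Lebesgue measure to the measure of maximal entropy. These remarks apply to any semiconjugacy in $\mathcal H$.

A {\em regular pair} is a pair of Misiurewicz parameters, not in conjugate limbs, such that the postcritical set of the conformal mating has at least five points and contains no critical point.

\subsection{Angles and captures}\label{1.3}
For a periodic angle $t\neq0$, let $c(t)$ be the centre of the hyperbolic component at whose root the parameter ray of angle $t$ lands. The dynamical ray of angle $t$ then lands on the boundary of the Fatou component of the critical value.

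Call $t$ {\em typical} if its parameter ray accumulates neither on the main cardioid nor on a small copy of the Mandelbrot set. Almost every angle is typical. The following facts about a typical or strictly preperiodic angle $t$ are due to Douady, Hubbard and Yoccoz (see \cite{H,Sc}). The parameter ray lands at a point $c(t)$. The filled Julia set is a dendrite, and the dynamical ray of angle $t$ lands at the critical value. The function $c(\cdot)$, on the set of rational and typical angles, is continuous at $t$.

For $\theta=(\theta_1,\theta_2)$ we put $c(\theta)=(c(\theta_1),c(-\theta_2))$. Let $\mathcal N\subset\T^2$ be the open set of $\theta$ such that $\theta_1$ and $-\theta_2$ lie in the wakes of two limbs which are not conjugate. Lebesgue measure on angles corresponds to harmonic measure on the Mandelbrot set.

For an arc $\beta$, let $\sigma_\beta$ be a homeomorphism, supported in a thin disc round $\beta$, which takes the first endpoint to the second. Let $P$ be the {\em aeroplane polynomial}, the real polynomial $z^2+c$ for which $0$ has period three. A {\em capture path} runs from $\infty$ along an external ray of $P$ to the boundary of a nonperiodic Fatou component, and then inside this component to its centre. We shall use the following result of \cite{R2}.

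\begin{captheorem}[Rees]
There are arbitrarily large finite sets of capture paths $\beta$, with distinct real endpoints and along rays with angles in $(\frac27,\frac9{28})$, such that the branched coverings $\sigma_\beta\circ P$ are all Thurston equivalent.
\end{captheorem}

The endpoints are real because, in the notation of \cite{R2}, their words use only the letters $L_3$, $L_2$, $R_3$ and $C$.

\subsection{The Density, Measure and Continuity Theorems}\label{1.4}
Let $\mathcal M_2$ be the space of conjugacy classes of quadratic rational maps. The {\em bifurcation measure} is $\bif=(dd^c\mathcal L)^2$, where $\mathcal L$ is the Lyapunov exponent of the measure of maximal entropy. Give each type IV centre of periods $m$ and $n$ the mass $2^{-m-n}$ if $m\neq n$, and twice this if $m=n$. Gauthier, Okuyama and Vigny \cite{GOV} proved that these measures converge weakly to $\bif$ as $\min(m,n)\to\infty$, and that their total masses converge to the finite total mass of $\bif$.

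A map is a mating {\em in $k$ ways} if it is conjugate to a conformal mating of each of $k$ different pairs.

\begin{dentheorem}
Let $k\geq1$.
\begin{itemize}
\item There is $\delta_k>0$ such that, for all sufficiently large $m$ and $n$, a proportion at least $\delta_k$ of all the type IV centres of periods $m$ and $n$ are matings in $k$ ways.
\item For each $\eta>0$ there is a compact set $W\subset\mathcal M_2$, whose interior has positive bifurcation measure, such that, for all sufficiently large $m$ and $n$, a proportion at least $1-\eta$ of these centres in $W$ are matings in $k$ ways.
\end{itemize}
\end{dentheorem}

\begin{meatheorem}\
\begin{itemize}
\item There is an open dense set $\mathcal O\subset\mathcal N$ such that $c(\theta)$ has a conformal mating for almost every $\theta\in\mathcal O$.
\item The set $W$ can be chosen so that a compact subset of measure at least $(1-\eta)\bif(W)$ consists of maps which have Julia set $\Cbar$ and are matings in $k$ ways.
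\end{itemize}
\end{meatheorem}

Both theorems depend on the following. For a continuity result within slices, see \cite{Ma}.

\begin{contheorem}
Let $c^0$ be a regular pair, with conformal mating $f_0$ and semiconjugacy $\Pi_0$. As a pair of centres $c$ tends to $c^0$, its conformal mating tends to $f_0$, and its semiconjugacy tends uniformly to $\Pi_0$.
\end{contheorem}

\section{Proofs}\label{2}
\subsection{The basic idea}\label{2.1}
Fix a regular pair $c^0=c(\theta^0)$, with $f_0=f_{v^0}$, $\Pi_0$ and $\gamma_0$ as above. The points $z_{i,j}=f_0^j(v_i^0)$, for $j\geq0$, make up the postcritical set $X_0\subset\mathbb C\setminus\{0\}$. The map $f_0$ expands an orbifold metric with cone angle $\pi$ at these points. So there are $C$, $r_0>0$ and $\kappa<1$ such that, for $L\geq0$ and connected $E$,
\begin{equation}\label{2.1.1}
\diam E\leq C\kappa^L(\diam f_0^LE)^{1/2}\quad\text{if }\diam f_0^LE\leq r_0.
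\end{equation}

Two points can have close images and be far apart. But a map which is close to $\Pi_0$ after composing with $f_0^L$ must be close to $\Pi_0$, because the choice of inverse branch cannot jump on a connected set.

\begin{ulemma}
The following holds for all sufficiently small $s>0$ and all $L\geq1$. If $\psi:S\to\Cbar$ is continuous, sends $0\in\T$ to $1$, and satisfies $\dist(f_0^L\psi,f_0^L\Pi_0)<s$, then $\dist(\psi,\Pi_0)\leq6C\kappa^L\sqrt s$.
\end{ulemma}

\begin{proof}
Write $g=f_0^L$. We assume that $4s\leq r_0$ and that the discs $B(x,2s)$, for $x\in X_0\cup\{1\}$, are disjoint. The components of the sets $g^{-1}B(x,s)$ are Jordan domains with disjoint closures. Remove from $\Cbar$ those which contain a critical point of $g$. The remainder $Y$ is connected, and contains $1$.

For $y\in Y$ there is a branch $h_y$ of $g^{-1}$ on $B(g(y),s)$ sending $g(y)$ to $y$. For if this disc contains $x\in X_0$, the component of $g^{-1}B(x,2s)$ containing $y$ is mapped univalently. The equation
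$$\psi(w)=h_{\Pi_0(w)}(g\psi(w))$$
defines an open and closed subset of the connected set $\Pi_0^{-1}Y$, and it holds at $0\in\T$. So it holds throughout. By (\ref{2.1.1}), $\psi$ is within $2C\kappa^L\sqrt s$ of $\Pi_0$ on $\Pi_0^{-1}Y$.

If $U$ is a removed component, then $\Pi_0^{-1}\overline U$ is connected and meets $\Pi_0^{-1}Y$. Its images under $g\psi$ and $g\Pi_0$ have diameter at most $4s$. So its images under $\psi$ and $\Pi_0$ have diameter at most $2C\kappa^L\sqrt s$, and the result follows.
\end{proof}

\subsection{The critical orbits}\label{2.2}
Consider the Banach space of bounded arrays $u=(u_{i,j})$, with $i=1,2$ and $j\geq0$. For $u$ near $z=(z_{i,j})$, define $\mathcal G(u)$ near $z$ by
$$f_v(\mathcal G(u)_{i,j})=u_{i,j+1},\qquad v=(u_{1,0},u_{2,0}).$$
Only finitely many inverse branches are involved. So $\mathcal G$ is holomorphic, and it fixes $z$. The next lemma is Thurston's contraction principle \cite{DH}, in the form used by Epstein for transversality (see \cite{BE}).

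\begin{ulemma}
The derivative $\Lambda$ of $\mathcal G$ at $z$ has spectral radius less than one.
\end{ulemma}

\begin{proof}
We have
$$(\Lambda\xi)_{i,j}=(\xi_{i,j+1}-\dot f(z_{i,j}))/f_0'(z_{i,j}),$$
where $\dot f$ is the derivative of $f_v$ in the direction $(\xi_{1,0},\xi_{2,0})$. So $\Lambda$ is the sum of an operator of finite rank and a weighted shift. The shift has spectral radius less than one, since the cycles in $X_0$ are repelling. It therefore suffices to exclude eigenvalues $\lambda$ with $|\lambda|\geq1$.

An eigenvector satisfies
$$\xi_{i,j}=-\sum_{l\geq0}\frac{\dot f(f_0^lz_{i,j})}{\lambda^{l+1}(f_0^{l+1})'(z_{i,j})}.$$
This depends only on the point $z_{i,j}$, and vanishes if that point is $1$. So $\xi$ defines a vector field on $X=X_0\cup\{0,1,\infty\}$, zero at $0$, $1$ and $\infty$. Extend it holomorphically near $X$. Then $(\xi\circ f_0-\dot f)/f_0'$ is a holomorphic vector field near $f_0^{-1}X$, equal to $\lambda\xi$ on $X$. At the critical points this is because the numerator is even and vanishes.

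Let $q$ be a quadratic differential with at most simple poles, all in $X$, and let $\langle q,\xi\rangle$ be the sum of the residues of $q\xi$. The residues of $q\dot f/f_0'$ sum to zero, and so
$$\lambda\langle q,\xi\rangle=\langle(f_0)_*q,\xi\rangle.$$
The functional $\langle\cdot,\xi\rangle$ is not zero. Hence $(f_0)_*q=\lambda q$ for some $q\neq0$.

As $|\lambda|\geq1$, pushing forward loses none of the $L^1$ norm of $q$. So $q$ is invariant under $z\mapsto-z$, and $\lambda f_0^*q=2q$. The set $Z$ of poles of $q$ is therefore $f_0^{-1}Z\setminus\{0,\infty\}$. Counting preimages, $\#Z$ is twice the number of critical values in $Z$. Since $\#Z\geq4$, the set $Z$ has four points, contains both critical values, and is forward invariant. This contradicts $\#X_0\geq5$.
\end{proof}

It follows that there are $C_1$ and $\kappa_1<1$ such that, for $u$ near $z$ and $l\geq0$,
\begin{equation}\label{2.2.1}
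\|\mathcal G^lu-z\|\leq C_1\kappa_1^l\|u-z\|.
\end{equation}

Given $c$ and a normalised homeomorphism $\psi_0$, Thurston's iteration defines normalised homeomorphisms $\psi_n$ by
$$f_{v(n)}\circ\psi_{n+1}=\psi_n\circ F_c,\qquad v(n)=(\psi_n(c_1),\psi_n(c_2)).$$

\begin{lemma}\label{2.3}
Let $\varepsilon>0$. If $c$ is sufficiently near $c^0$, and $\psi_0$ sufficiently near $\Pi_0$, then $\dist(\psi_n,\Pi_0)\leq\varepsilon$ for all $n$.
\end{lemma}

\begin{proof}
We may take $\varepsilon$ small. Choose $L$ with $6C\kappa^L\sqrt{2\varepsilon}\leq\varepsilon$. Choose a neighbourhood $\mathcal V$ of $v^0$ such that any composition of $L$ maps $f_v$, with each $v$ in $\mathcal V$, is within $\varepsilon/3$ of $f_0^L$. By (\ref{2.2.1}), choose $l$ such that the two entries of $\mathcal G^lu$ with $j=0$ give a point of $\mathcal V$, whenever all entries of $u$ are within $2\varepsilon$ of those of $z$.

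As $(c,\psi_0)\to(c^0,\Pi_0)$, each $\psi_n$ tends to $\Pi_0$, by induction and \ref{2.1} with $L=1$. So we can assume that the conclusion holds for $n\leq l+L$, and that
$$\dist(\Pi_0F_c^j,f_0^j\Pi_0)<\varepsilon/3\quad\text{for }j\leq l+L.$$

Suppose that the conclusion holds up to some $n\geq l+L$. For $m\leq n$ define an array $u(m)$ by $u(m)_{i,j}=\psi_m(F_c^jc_i)$ if $j\leq l$, and $u(m)_{i,j}=z_{i,j}$ otherwise. Its entries are within $2\varepsilon$ of those of $z$. For $m<n$, the arrays $u(m+1)$ and $\mathcal Gu(m)$ agree for $j<l$. So $u(m)$ and $\mathcal G^lu(m-l)$ agree for $j=0$, and $v(m)\in\mathcal V$, for $l\leq m\leq n$. Now
$$f_{v(n+1-L)}\circ\cdots\circ f_{v(n)}\circ\psi_{n+1}=\psi_{n+1-L}\circ F_c^L.$$
Hence $\dist(f_0^L\psi_{n+1},f_0^L\Pi_0)<2\varepsilon$, and \ref{2.1} gives the conclusion for $n+1$.
\end{proof}

We also need a version of (\ref{2.1.1}) which survives perturbation. It will be applied with $(G,\Phi)=(F_c,\Pi_0)$ and with $(G,\Phi)=(f_v,{\rm identity})$.

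\begin{lemma}\label{2.4}
For each sufficiently small $s>0$ there is $\eta>0$ with the following property. Let $G:Y\to Y$ and $\Phi:Y\to\Cbar$ be continuous, with $\dist(\Phi G,f_0\Phi)<\eta$, and let $E\subset Y$ be connected.
\begin{itemize}
\item[1.] If $\diam\Phi G^mE\leq s$ for some $m$, then $\diam\Phi E\leq2C\sqrt s$.
\item[2.] If $\diam\Phi G^mE\leq s$ for all large $m$, then $\diam\Phi G^mE\leq s/8$ for all $m\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $L$ with $C\kappa^L\sqrt{2s}\leq s/8$, and then $\eta$ so that $\dist(\Phi G^j,f_0^j\Phi)\leq s/2$ for $j\leq L$. If $\diam\Phi G^jE\leq s$ with $j\leq L$, then (\ref{2.1.1}) bounds $\diam\Phi E$ by $2C\sqrt s$, and by $s/8$ if $j=L$. Both statements follow by going back $L$ steps at a time.
\end{proof}

\subsection{Proof of the Continuity Theorem}\label{2.5}
Let $c$ be a pair of centres near $c^0$. These are not in conjugate limbs. Let $f=f_v$ be the conformal mating and $\Pi$ the semiconjugacy.

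Let $Z$ be the union of the postcritical set of $F_c$ and the dyadic angles of level at most $l$. Then $Z$ is forward invariant, and $\Pi$ is injective on $Z$, by (\ref{1.2.1}). The homeomorphisms which are near $\Pi$ and agree with it on $Z$ represent a fixed point of the pullback map on the Teichm\"uller space of $(S,Z)$. By Thurston's theorem with marked points \cite{DH,BCT}, this fixed point attracts every orbit. So $\psi_n\to\Pi$ on $Z$. As $l$ is arbitrary, \ref{2.3} shows that $v\to v^0$ and $\gamma\to\gamma_0$ as $c\to c^0$.

Let $E$ be a compact subarc of a closed ray, avoiding the two endpoints, or a compact connected subset of a bounded Fatou component of one of the polynomials. Then $\diam F_c^mE\to0$. So by \ref{2.4}, the images under $\Pi_0$ of all closed rays, and of all such Fatou components, become uniformly small as $c\to c^0$. The same argument applies to the Fatou components of $f$. Since $\Pi$ is constant on closed rays, $\Pi\to\Pi_0$ uniformly on $S$. \qed

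\medskip
We note two further consequences. The estimate for closed rays holds equally when $c$ comes from typical angles. Also, if $c=c(\theta)$ for periodic $\theta$, then $\gamma(\theta_i)$ is on the boundary of the Fatou component of $v_i$. So
\begin{equation}\label{2.5.1}
\sup_{i,j}\dist(f^jv_i,\gamma_0(D^j\theta_i))\to0\quad\text{as }\theta\to\theta^0.
\end{equation}

\subsection{Symbolic dynamics}\label{2.6}
We can now control recurrence of the critical points by using binary digits. For polynomials this idea is due to Smirnov \cite{Sm}; see also \cite{GS}.

The ray class of the angle $0$ is a single closed ray. So we can fix $r>0$ such that $\dist(1,\gamma_0[\frac14,\frac34])>10r$, and such that the points of $X_0\cup\{0,1,\infty\}$ are more than $10r$ apart. Fix a small $s$ such that $R=2C\sqrt s$ satisfies $2R+2s\leq r$. Fix $M$ such that $\gamma_0$ maps intervals of length $2^{-M}$ to sets of diameter less than $r$.

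From now on, all maps $f=f_v$ are near enough to $f_0$ for \ref{2.4} to apply with this $s$. If $B$ is a round disc of diameter at most $s$, then each component of $f^{-m}B$ has diameter at most $R$. It therefore contains at most one critical value, and by induction it is a topological disc.

Define
$$\ell(t,t')=\inf\{h\geq0:\dist(\gamma_0(D^ht),\gamma_0(D^ht'))>r\}.$$
Write $t(1),t(2),\dots$ for the binary digits of $t$. Then
\begin{equation}\label{2.6.1}
\ell(t,t')\leq h\quad\text{if }t(h+1)=\cdots=t(h+M)=0\text{ and }t'(h+1)\neq t'(h+2).
\end{equation}
Let $b_n(\theta)$ be the number of triples $(i,i',j)$ with $1\leq j\leq n$ and $\ell(D^j\theta_i,\theta_{i'})>n-j$.

\begin{ulemma}
For almost every $\theta$, we have $\liminf b_n(\theta)<\infty$.
\end{ulemma}

\begin{proof}
Put $t=D^j\theta_i$ and $t'=\theta_{i'}$, with $j\geq1$. For each $h$, the condition in (\ref{2.6.1}) has probability at least $2^{-M-2}$. It shares digits of $\theta$ with the conditions for at most $(M+2)^2$ other values of $h$. So a fixed fraction of these events are independent, and the probability that $\ell(t,t')>h$ decays exponentially in $h$, uniformly in $j$. The mean of $b_n$ is therefore bounded, and Fatou's lemma applies.
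\end{proof}

\begin{theorem}\label{2.7}
Let $\theta$ be a pair of typical angles, sufficiently near $\theta^0$, with $\liminf b_n(\theta)<\infty$. Let $c^l$ be pairs of centres converging to $c=c(\theta)$. Then their conformal matings $f_l$ have a convergent subsequence, and any limit $f$ is a conformal mating of $c$, with Julia set $\Cbar$.
\end{theorem}

\begin{proof}
By \ref{2.5}, the maps $f_l$ are near $f_0$, and their semiconjugacies $\Pi_l$ are within $s/4$ of $\Pi_0$. We assume that $f_l\to f=f_v$. Then $f^jv_i$ is within $s/4$ of $\Pi_0(F_c^jc_i)$, and $F_c^jc_i$ is on the closed ray of angle $D^j\theta_i$. So
\begin{equation}\label{2.7.1}
\dist(f^jv_i,\gamma_0(D^j\theta_i))\leq s\quad\text{for all }j.
\end{equation}

For $y\in\Cbar$, let $U_m$ be the component of $f^{-m}B(f^my,s/2)$ containing $y$. We claim that {\em the degree of $f^m$ on $U_m$ is bounded along some sequence $m\to\infty$}.

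Say that $y$ {\em follows $v_i$ for $n$ steps from time $j$} if $\dist(f^{j+h}y,f^hv_i)\leq R$ for $0\leq h\leq n$. The degree doubles for each $j\in[1,m]$ such that $f^jU_m$ contains a critical value, and $y$ then follows that critical value for $m-j$ steps from time $j$. So the claim holds if the number of steps for which $y$ follows a critical value is bounded.

Otherwise, given $n$, let $j_0\geq1$ be the first time from which $y$ follows some $v_i$ for $n$ steps. Put $m=j_0+n$. No $j<j_0$ contributes to the degree. If $j>j_0$ contributes, through $v_{i'}$, then (\ref{2.7.1}) and $2R+2s\leq r$ give
$$\ell(D^{j-j_0}\theta_i,\theta_{i'})>n-(j-j_0).$$
So the degree is at most $2^{b_n(\theta)+1}$, which proves the claim.

Let $U_m'$ be the component of $f^{-m}B(f^my,s/4)$ containing $y$. By the distortion theorem for maps of bounded degree \cite{CJY}, along our sequence $U_m'$ contains a disc about $y$ of radius comparable to $\diam U_m'$. If $y$ is in the Julia set, these diameters must tend to $0$.

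Call a connected set $E$ {\em small} if $\diam f^mE\leq s$ for all large $m$. By \ref{2.4} we then have $\diam f^mE\leq s/8$ for all $m$. So the union of two intersecting small sets is small. A small set which contains a point $y$ of the Julia set lies in every $U_m'$, and so it is a point. Every point of the Fatou set has a small neighbourhood. By chaining these, the closure of any Fatou component would be small, which is impossible. So the Julia set is $\Cbar$, and every small set is a point.

Let $E_l\subset S$ be discs with diameters tending to $0$, and let $E$ be a Hausdorff limit of the sets $\Pi_lE_l$. Since $f_l^m\Pi_lE_l=\Pi_lF_{c^l}^mE_l$, we have $\diam f^mE\leq s/2$ for each $m$. So $E$ is a point. This shows that the maps $\Pi_l$ are equicontinuous. A subsequence converges to $\Pi\in\mathcal H$, with $\Pi\circ F_c=f\circ\Pi$. The image of a compact subarc of a ray, avoiding the endpoints, is small. So $\Pi$ is constant on closed rays.

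It remains to show that each fibre $\Pi^{-1}(y)$ is just one ray class. Choose $M_1$ so that $\gamma=\Pi|\T$ maps intervals of length $2^{-M_1}$ to sets of diameter less than $s/2$. Any dyadic interval of length $2^{-m-M_1}$ which meets $\gamma^{-1}(y)$ is mapped into $U_m$. By (\ref{1.2.1}) there are at most $2^{M_1}\deg(f^m|U_m)$ such intervals. By the claim, $\gamma^{-1}(y)$ is finite. Every point of $S$ lies on a closed ray. So $\Pi^{-1}(y)$ is a finite union of closed rays. Being connected, it is a single ray class.
\end{proof}

This gives the first part of the Measure Theorem, once we know that the angles of regular pairs are dense in $\mathcal N$. Take $\theta\in\mathcal N$ with both angles dyadic, of the same level $l\geq4$. The class of an angle $t$ is a single closed ray if the class of $Dt$ is, and $Dt\neq\theta_1,\theta_2$. By induction this holds for all dyadic angles of level at most $l$. So there are at least five postcritical classes, and none contains a critical point. Thus $c(\theta)$ is regular.

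\subsection{Simple pairs}\label{2.8}
A regular pair $c(\theta^0)$ is {\em simple} if the ray classes of $\theta_1^0$ and $\theta_2^0$ are single closed rays, and the eventual periods of these two angles are different, and greater than one.

\begin{ulemma}
For each $k$ there are $k$ different simple pairs with the same conformal mating $f_{v^0}$.
\end{ulemma}

\begin{proof}
We tune the captures of \ref{1.3}. The passage from captures to matings follows \cite{R2} and \cite{J2}.

Take $6k$ equivalent captures $G_\rho=\sigma_{\beta_\rho}\circ P$, with $\beta_\rho$ ending in the Fatou component $V_\rho$. Let $U_0$, $U_1$, $U_2$ be the periodic components, with $0\in U_0$ and $U_1=P(U_0)$. The bounded Fatou components have disjoint closures. Identify each closure with the closed unit disc, so that $P$ is $z^2$ on $U_0$ and the identity on the others. A boundary point with nondyadic internal angle $b$ is the landing point of exactly one external ray. On $U_1$, its angle $\tau(b)\in(\frac37,\frac47)$ is obtained by substituting $011$ for $0$ and $100$ for $1$ in the digits of $b$ \cite{D}.

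The real axis meets $\partial V_\rho$ at the internal angles $0$ and $\frac12$. So one of the internal angles $\frac37$, $\frac57$ is on the upper boundary. For at least $3k$ values of $\rho$ it is the same one, $a$, and we keep only these. Let $\theta_2^\rho\in(\frac27,\frac13)$ be the corresponding external angle, and put $\theta_1^\rho=\tau(\frac16)$. Then $\theta^\rho\in\mathcal N$, and the eventual periods are $6$ and $9$.

We check that $c(\theta^\rho)$ is simple. If a periodic ray of a Misiurewicz polynomial lands together with another ray, then the parameter lies in a wake with one bounding angle in the orbit of the first ray \cite{Mi}. The periodic angles in the orbits of $\theta_1^\rho$ and $\theta_2^\rho$ are the $\tau(b)$ for $b=\frac13,\frac23,\frac37,\frac57,\frac67$, together with some angles in $(-\frac27,\frac27)$. The wakes which they bound lie in $[\tau(\frac13),\frac47]$ or in $[-\frac27,\frac27]$. But both $\theta_i^\rho$ are in $(\frac27,\tau(\frac13))$. So the class of each of these periodic angles is a single closed ray. Neither $\theta_i^\rho$ is a strict forward image of $\theta_1^\rho$ or $\theta_2^\rho$. Going backwards, all postcritical classes are single closed rays. So the pairs are simple. They are different, since each critical value has just one angle.

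Now we show that the formal matings are equivalent. Regard $P$ as a map of $S$, acting on the second plane by $z^2/|z|$, and replace $z^2$ by $z^2/|z|$ on $U_0$ also. Prolong $\beta_\rho$ radially to the second origin. None of this changes the class of $G_\rho$. Let $\mathcal D_\rho$ be the union of the closed components in the forward orbit of $V_\rho$. On this set, $G_\rho=P$.

Take an equivalence $h\circ G_\rho=G_{\rho'}\circ h'$. After an isotopy, $h$ is the identity in our coordinates on $\mathcal D_\rho$. Then $h'$ differs from $h$, up to isotopy, by twists through $a_U$ turns round the discs $U$ of $\mathcal D_\rho$. Here $a_U$ is an integer, except that $a_{U_0}$ may be a half-integer. Twisting $h$ through $t_U$ turns round each $U$ twists $h'$ through $t_{P(U)}/\deg(P|U)$ turns. The equations
$$t_U=a_U+t_{P(U)}/\deg(P|U)$$
have an integer solution, with $t_{U_1}=2(a_{U_0}+a_{U_1}+a_{U_2})$. So we can assume that $h$ and $h'$ are isotopic relative to $\mathcal D_\rho$.

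Let $\alpha_1$ be the radial arc from $0$ to $\frac12e^{2\pi i/6}$ in $U_1$, and $\alpha_2$ the radial arc from $0$ to $\frac12e^{2\pi ia}$ in $V_\rho$. The same $h$ and $h'$ show that the critically finite maps
$$\widetilde G_\rho=\sigma_{\alpha_1}\circ\sigma_{\alpha_2}\circ G_\rho$$
are all equivalent.

From each postcritical point of $\widetilde G_\rho$, draw an arc which runs radially to the boundary of its component, then along the external ray to the equator, and then radially to modulus one in the second plane. These arcs are disjoint, and $P$ maps each onto the next. Let $\zeta$ run radially from the second origin to the arc of angle $\theta_2^\rho$, and then along that arc into $V_\rho$. The external rays in $\zeta$ and $\beta_\rho$, with part of $\partial V_\rho$, bound a region in the upper half-plane which meets no Fatou component centred on the real axis. So $\beta_\rho*\alpha_2$ is homotopic to $\zeta$ relative to the postcritical set, and $\widetilde G_\rho$ is equivalent to $\sigma_{\alpha_1}\circ\sigma_\zeta\circ P$.

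After an isotopy, the first return to each periodic arc is the identity. Shortening $\zeta$ then slides the second critical value and its orbit along the arcs, through critically finite maps, until $\zeta$ lies in the second plane. The resulting map preserves both hemispheres and is $D$ on $\T$. In the $i$'th hemisphere it has disjoint arcs from the points $D^j\theta_i^\rho$, each mapped onto the next, with the first ending at the critical value.

The formal mating of $c(\theta^\rho)$ has the same properties. A homeomorphism which fixes $\T$ pointwise and matches the two systems of arcs lifts to another such homeomorphism. The two are isotopic relative to the postcritical set, by Alexander's trick. So $\widetilde G_\rho$ is equivalent to this formal mating.

By Thurston rigidity \cite{DH}, the $3k$ conformal matings are conjugate, with the critical points corresponding. There are only three choices for the fixed point which is placed at $1$. So at least $k$ of them are equal.
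\end{proof}

\subsection{Good pairs of periodic angles}\label{2.9}
Now let $c(\theta^0)$ be simple. Let $\mathcal E$ be the finite set consisting of $0$ and the angles $D^j\theta_i^0$. Each $e\in\mathcal E$ is the only preimage of $\gamma_0(e)$. Choose a short closed interval $J_e$ round $e$, with dyadic endpoints, and then $\varepsilon<s/40$, so that
$$\gamma_0(J_e)\subset B(\gamma_0(e),s/4),\qquad\gamma_0^{-1}B(\gamma_0(e),10\varepsilon)\subset J_e.$$
Increase $M$, so that these endpoints have level at most $M$, and $\gamma_0$ maps intervals of length $2^{-M}$ to sets of diameter less than $\varepsilon$.

Let $\Theta=\Theta(N,n_1,n_2)$ be the set of $\theta$ such that $D^{n_i}\theta_i=\theta_i$ and the first $N$ digits of $\theta_i$ are those of $\theta_i^0$. We always take $N$ large, and then $\min(n_1,n_2)$ large given $N$. By \ref{2.5} we can assume that, for $\theta\in\Theta$, the semiconjugacy is within $\varepsilon$ of $\Pi_0$, and the Fatou components of the mating have diameter less than $\varepsilon$. The quantity in (\ref{2.5.1}) is then at most $2\varepsilon$.

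We call $p$ a {\em free time} for $\theta_i$ if $D^p\theta_i$ is within $2^{-M}$ of a point of $\mathcal E$, and
$$\ell(D^j\theta_i,\theta_{i'})\leq p-j\quad\text{for }1\leq j\leq p\text{ and }i'=1,2.$$
Given constants $A$ and $d_0$, we call $\theta\in\Theta$ {\em good} if the following hold for all $i$ and $i'$.
\begin{itemize}
\item[G1.] $\ell(D^j\theta_i,\theta_{i'})\leq A\log j$ for $1\leq j<n_i$.
\item[G2.] For $d_0\leq d\leq n_i$, no dyadic angle of level at most $d/2$ is within $2^{-d}$ of $\theta_i$.
\item[G3.] For $d_0\leq d\leq0.98n_i$, there is a free time for $\theta_i$ in $[d,1.01d]$.
\end{itemize}
By G1, $\theta_i$ then has exact period $n_i$.

\begin{ulemma}
There is $A$ such that, for any sufficiently large $d_0$, the proportion of pairs in $\Theta$ which are not good tends to $0$ as $N\to\infty$.
\end{ulemma}

\begin{proof}
The digits of $\theta_i$ in places $N+1,\dots,n_i$ are independent coin tosses. Since $\theta_i^0$ is rational and not dyadic, its runs of equal digits have bounded length.

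Failure of G2 at $d$ makes all digits in places strictly between $d/2$ and $d$ equal. This is impossible for $d_0\leq d\leq3N/2$, and has probability $O(2^{-d/3})$ for larger $d$. So G2 holds with probability $1-o(1)$. In the same way, by Chernoff's bound and periodicity, there is $a_0>0$ such that the following holds with probability $1-o(1)$:
\begin{equation}\label{2.9.1}
\#\{h\leq H:\theta_{i'}(h+1)\neq\theta_{i'}(h+2)\}\geq a_0H-1\quad\text{for all }H\text{ and }i'.
\end{equation}

For $j\leq N-M$, the point $\gamma_0(D^j\theta_i)$ is within $r$ of $z_{i,j}$. If $j\geq1$, then $z_{i,j}$ is not a critical value, by regularity. So $\ell(D^j\theta_i,\theta_{i'})=0$ for $1\leq j\leq N-M$, and all times up to $N-M$ are free. Also $\ell(\theta_1,\theta_2)=0$.

Let $A'$ be a large constant, let $N-M<j\leq n_i-A'\log n_i-M$, and put $H=A'\log j$. Condition on the first $H+2$ digits of $\theta_{i'}$, supposing that they satisfy the inequality in (\ref{2.9.1}). This does not affect the digits of $\theta_i$ in places $j+1,\dots,n_i$. By (\ref{2.6.1}) there are at least $a_0H/(2M)$ disjoint blocks of $M$ tosses, any one of which gives $\ell(D^j\theta_i,\theta_{i'})\leq H$ if it consists of zeros. For large $A'$, the probability that none does is at most $j^{-2}$. The sum over $j$ is $o(1)$.

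For the remaining $j<n_i$, put $a=n_i-j$ and use
$$\ell(D^j\theta_i,\theta_{i'})\leq a+\ell(D^a\theta_{i'},\theta_i).$$
If $n_i\leq n_{i'}$, then $a$ is in a range already treated, and the right side is at most $3A'\log j$. If $n_i>n_{i'}$, reduce $a$ modulo $n_{i'}$ and use the bound just obtained for the shorter period. This gives G1 with $A=5A'$.

It remains to prove G3 for $d>N-M$. Fix an integer $K\geq10AM$, and put $l=\lceil A\log(2d)/K\rceil$. Suppose that there are times $p_0<\cdots<p_l$ in $[d,1.01d]$, spaced $K$ apart, each followed by $M$ zeros in $\theta_i$. We claim that G1 makes $p_l$ free.

For suppose that $\ell(D^j\theta_i,\theta_{i'})>p_l-j$. Then $j>p_0$ by G1. So $h=p_b-j$ lies in $[0,K)$ for some $b$. But $\gamma_0(D^{j+h}\theta_i)$ is within $r$ of $1$, while $\gamma_0(D^h\theta_{i'})$ is within $r$ of $z_{i',h}\neq1$. This is a contradiction.

In a given position, this pattern of zeros has probability at least a constant times $d^{-1/10}$. There are more than $d^{1/2}$ disjoint positions for it among the tosses in $[d,1.01d]$. So the probabilities of failure have sum $o(1)$ over $d>N-M$.
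\end{proof}

We now fix $A$, and then a large $d_0$. The next result is the bound on multiplicity which is missing from the count in \ref{1.1}. It is sharp, since each centre has two angles.

\begin{theorem}\label{2.10}
Let $N$ be sufficiently large, and let $\theta\in\Theta$ be good, with conformal mating $f=f_v$. Then at most four pairs $\theta'\in\Theta$ have conformal mating $f$.
\end{theorem}

\begin{proof}
Let $\Pi$, $\gamma$ belong to $\theta$, and $\Pi'$, $\gamma'$ to $\theta'$. We first reduce to showing that $\gamma=\gamma'$.

\medskip\noindent{\em Special intervals.}
We use times $p$ of two kinds. The first kind is a free time for $\theta_i$. The second is $p=n_i+p'$, where $p'\in[0.05n_i,0.1n_i]$ is free for $\theta_i$. In both cases $D^p\theta_i$ is within $2^{-M}$ of some $e\in\mathcal E$, and $f^pv_i$ is within $3\varepsilon$ of $\gamma_0(e)$. Let $V_p$ be the component of $f^{-p}B(\gamma_0(e),s/2)$ which contains $v_i$. It contains the closed Fatou component of $v_i$.

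If $v_{i'}\in f^jV_p$, with $1\leq j\leq p$, then $\ell(D^j\theta_i,\theta_{i'})>p-j$, because $R+4\varepsilon\leq r$. For the first kind this never happens, and $f^p$ is univalent on $V_p$. For the second kind, G1 excludes $j<n_i$ and freeness excludes $j>n_i$. So $f^{n_i}:V_p\to V_{p'}$ has degree two, and is branched at its fixed point $v_i$.

A component of $D^{-p}J_e$ is {\em special} if $\gamma$ maps it into $V_p$. By (\ref{1.2.1}), there is one special interval for the first kind, and there are two for the second. One of them contains $\theta_i$.

Suppose that $\gamma=\gamma'$. Then $\gamma(\theta_i')\in V_p$. Also $\gamma_0(D^p\theta_i')$ is within $5\varepsilon$ of $\gamma_0(e)$, so that $D^p\theta_i'\in J_e$. So $\theta_i'$ lies in a special interval. For $p$ of the second kind, each of the two has length less than $2^{-n_i}$, and contains at most one fixed point of $D^{n_i}$. This leaves at most four choices for $\theta'$.

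\medskip\noindent{\em Twists.}
Put $Q(z)=(z-v_1)/(z-v_2)$. If a Jordan curve in $S$ separates the two critical values of each formal mating, and its images under $\Pi$ and $\Pi'$ avoid $v_1$ and $v_2$, then its images under $Q\Pi$ and $Q\Pi'$ have the same winding number round $0$. This is because $\Pi$ and $\Pi'$ are in $\mathcal H$. Applying this to $\T$, we get a continuous function
$$u=\frac1{2\pi}\arg\frac{Q\circ\gamma}{Q\circ\gamma'}:\T\to\mathbb R,\qquad u(0)=0.$$
It takes integer values on the forward invariant set
$$\mathcal A=\{t:\gamma(t)=\gamma'(t)\}.$$
A {\em twist} is a point of $\mathcal A$ at which $u\neq0$.

Since $Q(f(z))=Q(1)z^2$, the argument of $\gamma(t)/\gamma'(t)$ is $\pi u(Dt)$. So if $Dt$ is in $\mathcal A$ and is not a twist, then $t\in\mathcal A$. If there are no twists, then $\mathcal A$ contains all dyadic angles, and $\gamma=\gamma'$.

Call the index $i$ {\em active at $d$} if $d\leq0.9n_i+1$. It suffices to prove the following for all $d\geq d_0$, because eventually no index is active:
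\begin{equation}\label{2.10.1}
\text{every twist is within }2^{-d}\text{ of }\theta_i,\text{ for some }i\text{ active at }d.
\end{equation}

\medskip\noindent{\em The case $d=d_0$.}
Remove from $\T$ the open intervals $I_i$ of radius $2^{-d_0-1}$ round $\theta_i^0$. Join the ends of $I_1$ by an arc $\alpha$ in the first hemisphere which avoids the two closed rays $\Pi_0^{-1}(v_i^0)$. For large $N$, the quotient $Q\Pi/Q\Pi'$ is near $1$ on $\alpha$ and on $\T\setminus(I_1\cup I_2)$. The Jordan curve $\alpha\cup I_1$ separates the critical values of each formal mating. So $u$ has nearly the same value at the two ends of $I_1$. Hence $|u|<1$ on both arcs of $\T\setminus(I_1\cup I_2)$, as required.

\medskip\noindent{\em Points of agreement.}
Assume (\ref{2.10.1}) for $d$, and let $i$ be active at $d$. We claim that
\begin{equation}\label{2.10.2}
t\in\mathcal A\text{ if }t\text{ is dyadic of level at most }1.3d,\text{ and }|t-\theta_i|\leq2^{1-d}.
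\end{equation}
If not, take the least $j\geq1$ with $D^jt\in\mathcal A$. Then $D^jt$ is a twist. So it is within $2^{-d}$ of $\theta_{i'}$, for an active $i'$. If $j>0.9d$, it has level at most $0.4d$, contrary to G2. If $j\leq0.9d$, then $|D^j\theta_i-\theta_{i'}|\leq2^{2-0.1d}$. This gives
$$\ell(D^j\theta_i,\theta_{i'})\geq0.1d-M-2>A\log d,$$
contrary to G1.

\medskip\noindent{\em The inductive step.}
If $d\leq0.9n_i$, take $p\in[1.05d,1.1d]$ of the first kind. Otherwise take $p$ of the second kind. In both cases $p>d+1$ and $p+M\leq1.3d$.

Cover $[\theta_i-2^{-d},\theta_i+2^{-d}]$ by a chain of closed intervals, each of which is either special, or a dyadic interval of length $2^{-p-M}$ not contained in a special one. By (\ref{2.10.2}), all their endpoints are in $\mathcal A$. By (\ref{2.10.1}), $u=0$ at the two ends of the chain.

Let $I$ be a member of the chain which is not special. For $y\in\gamma_0(D^pI)$, both $\gamma$ and $\gamma'$ map $D^pI$ into $B(y,2\varepsilon)$. The set $\gamma(I)\cup\gamma'(I)$ is connected. So it lies in one component $U$ of $f^{-p}B(y,2\varepsilon)$. This is a disc of diameter at most $R$, near $v_i$, and it does not contain the other critical value. If it contained $v_i$, we should have $B(y,2\varepsilon)\subset B(\gamma_0(e),7\varepsilon)$. Then $D^pI\subset J_e$ and $U\subset V_p$, so that $I$ would lie in a special interval. Thus $Q$ has a continuous argument on $U$, and
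\begin{equation}\label{2.10.3}
u\text{ is constant on }\mathcal A\cap I.
\end{equation}

For $p$ of the first kind, we work inwards from both ends of the chain. All twists near $\theta_i$ are then in the one special interval, and so within $2^{-d-1}$ of $\theta_i$.

For $p$ of the second kind, we must show that there are no twists near $\theta_i$. Let $I$ be a special member of the chain. Its endpoints are in $\mathcal A$, so $\gamma'$ also maps $I$ into $V_p$. The map $f^{n_i}:V_p\to V_{p'}$ doubles winding numbers round $v_i$. Hence
\begin{equation}\label{2.10.4}
u(D^{n_i}t)-u(D^{n_i}t')=2(u(t)-u(t'))\quad\text{for }t,t'\in\mathcal A\cap I.
\end{equation}
Now $D^{n_i}I$ is the special interval for $p'$. Its endpoints have level at most $p'+M\leq d/2$. By G2 and (\ref{2.10.1}), $u$ vanishes there. So $u$ has the same value at both ends of $I$.

Together with (\ref{2.10.3}), this shows that $u=0$ at every endpoint in the chain, and that any twist $t$ near $\theta_i$ is in a special member. By (\ref{2.10.4}), $D^{n_i}t$ is another twist near $\theta_i$, with $u(D^{n_i}t)=2u(t)$. Since $u$ is bounded, there is no such twist. This proves (\ref{2.10.1}) for $d+1$.
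\end{proof}

\subsection{Proof of the Density Theorem}\label{2.11}
Take $k$ simple pairs with the same mating $f_0=f_{v^0}$, by \ref{2.8}. The two critical orbits of $f_0$ end in cycles of different periods. So $f_0$ has no nontrivial automorphism, and $v$ is a local coordinate on $\mathcal M_2$ near $f_0$. We shall construct $W$ by the rescaling argument of Buff and Epstein \cite{BE}, and then compare the number of centres in $W$ with the number of matings.

Choose $N_0$ and $q$ so that both points $a_i=f_0^{N_0}v_i^0$ are fixed by $f_0^q$. Let $\lambda_i(v)$ be the multiplier of the continuation of $a_i$ under $f_v^q$, and let $\varphi_{i,v}$ be a linearising coordinate, holomorphic in $v$. Put
$$\chi_i(v)=\varphi_{i,v}(f_v^{N_0}v_i).$$
Then $(\chi_1,\chi_2)$ is invertible near $v^0$. For if $\dot v$ is in the kernel of its derivative, the derivatives of the points $f_v^jv_i$ in the direction $\dot v$ form a bounded array fixed by $\Lambda$, and $\dot v=0$ by \ref{2.2}.

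Let $N=N_0+lq$, with $l$ large. For $y$ in a fixed small bidisc, the equations
$$\chi_i(v)=\lambda_i(v)^{-l}y_i\qquad(i=1,2)$$
have a unique solution $v=\Psi_N(y)$ in a fixed neighbourhood of $v^0$, by the contraction mapping theorem. The map $\Psi_N$ is holomorphic and injective, and tends to the constant $v^0$. At $v=\Psi_N(y)$ we have $f_v^Nv_i=\varphi_{i,v}^{-1}(y_i)$.

Let $\mu$ be the measure of maximal entropy of $f_0$. Fix a small $b>0$ such that the discs $O_i=\varphi_{i,v^0}^{-1}\{|y_i|<b\}$ have $\mu(\partial O_i)=0$. Put
$$\omega=\mu(O_1)\mu(O_2)>0,\qquad W_N=\Psi_N\{|y_1|\leq b,\ |y_2|\leq b\}.$$
Let $g(v,z)$ be the Green function of $f_v$ in the affine coordinate $z$. It is continuous and plurisubharmonic, and $dd^cg(v^0,\cdot)=\mu$. By DeMarco's formula \cite{DM}, near $W_N$,
$$dd^c\mathcal L=2^{-N-1}dd^c\big(g(v,f_v^Nv_1)+g(v,f_v^Nv_2)\big).$$
In the coordinate $y$, the function in brackets converges uniformly to $\sum_ig(v^0,\varphi_{i,v^0}^{-1}(y_i))$. The Monge--Amp\`ere operator is continuous under uniform convergence. So
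\begin{equation}\label{2.11.1}
\bif(W_N)=(2+o(1))4^{-N-1}\omega\quad\text{as }N\to\infty,
\end{equation}
and the same holds for the interior of $W_N$.

Now fix one of the $k$ pairs, with angles $\theta^0$ and curve $\gamma_0$, and fix $\eta'>0$. Take open discs $O_i'$, compactly contained in $O_i$, with $\mu(O_1')\mu(O_2')>(1-\eta')\omega$. Consider those $\theta\in\Theta(N,n_1,n_2)$ with $\gamma_0(D^N\theta_i)\in O_i'$ for both $i$. Since $\gamma_0$ sends Lebesgue measure to $\mu$, they form a proportion at least $(1-2\eta')\omega$ of $\Theta$, when $n_1$ and $n_2$ are large.

Their matings $f_v$ lie in $W_N$, if $N$ is large. For $\gamma_0^{-1}(a_i)$ is the single nonzero angle $D^N\theta_i^0$, and $b$ is small. So $D^j\theta_i$ is near $D^j\theta_i^0$ for all $j\leq N$. By (\ref{2.5.1}), the points $f_v^{N_0+jq}v_i$ stay in the linearising neighbourhood for $0\leq j\leq l$, and $|\varphi_{i,v}(f_v^Nv_i)|<b$. Thus $|\lambda_i(v)^l\chi_i(v)|<b$.

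By \ref{2.9}, discarding the pairs which are not good leaves a proportion at least $(1-3\eta')\omega$ of $\Theta$. By \ref{2.10}, these give at least
\begin{equation}\label{2.11.2}
(1-3\eta')\,2^{n_1+n_2}4^{-N-1}\omega
\end{equation}
different type IV centres in $W_N$, with the $i$'th critical point of period $n_i$.

Given $m$ and $n$, use $(n_1,n_2)=(m,n)$, and also $(n,m)$ if $m\neq n$. Compare (\ref{2.11.2}) with (\ref{2.11.1}) and the equidistribution theorem quoted in \ref{1.4}. For a fixed large $N$, and all sufficiently large $m$ and $n$, a proportion at least $1-4\eta'$ of the centres of these periods in $W_N$ are matings of pairs near $c(\theta^0)$.

This holds for each of the $k$ simple pairs, with the same $W=W_N$, and with disjoint neighbourhoods of the pairs. So a proportion at least $1-4k\eta'$ of these centres are matings in $k$ ways. Taking $\eta'=\eta/(5k)$ proves the second part of the theorem. The first follows, since $W$ contains at least a constant times $2^{m+n}$ centres, out of $O(2^{m+n})$ in all. \qed

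\subsection{End of the proof of the Measure Theorem}\label{2.12}
We keep the same $W$, with $N$ large enough for \ref{2.7} to apply. Fix one of the simple pairs, and take $n_1=n_2=n$. For each centre $v$ counted in (\ref{2.11.2}), choose one pair $\theta$ which gives it, and put mass $2\cdot4^{-n}$ at $(\theta,v)$. Let $\nu$ be a weak limit of these measures on $\T^2\times W$. Its mass is at least $(1-4\eta')\bif(W)$. Its first marginal is at most twice Lebesgue measure, and its second is at most $\bif$.

So for $\nu$-almost every $(\theta,v)$, the pair $\theta$ satisfies the hypotheses of \ref{2.7}, and $f_v$ is a limit of matings of pairs of centres converging to $c(\theta)$. Then $f_v$ is a conformal mating of $c(\theta)$, with Julia set $\Cbar$. A compact set of such points $(\theta,v)$, of nearly full mass, projects to a compact subset of $W$ of measure at least $(1-5\eta')\bif(W)$. The intersection of these subsets, over the $k$ simple pairs, is the set required. \qed

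\section{Remarks}\label{3}

The Captures Theorem is needed only for $k>1$, and only to supply one critically finite map. The argument shows that any coincidence between the matings of simple pairs spreads to nearly all the centres in the sets $W_N$. On the other hand, by \ref{2.10}, almost no further coincidences arise among the pairs near one simple pair. The agreement of the constants in (\ref{2.11.1}) and (\ref{2.11.2}) says that each simple pair provides an asymptotically complete description of the centres in $W_N$.

The method is local, and two natural questions are not settled. I have not shown that $\mathcal O$ has full measure in $\mathcal N$. The difficulty is that the size of the neighbourhood in \ref{2.3} depends on the geometry of $\Pi_0$, which is not controlled as the regular pair varies. For the same reason there is no upper bound here for the total number of ways in which a map is a mating. In particular, I do not know whether the proportion of type IV centres which are matings has a limit as both periods tend to infinity, or whether it stays bounded away from one.

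\end{document}
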